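\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\lra}{\longrightarrow}

\begin{document}
\title[Nearly free bundles and pencils of jumping lines]
{Nearly free bundles and pencils of jumping lines:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marchesi and Vall\`es characterized nearly free bundles on the projective plane by a section vanishing at a single point. They also stated a classification of the rank two bundles whose jumping lines form a pencil and have order one: such a bundle should be either nearly free, or stable with $c_1=-1$ and $c_2=4$. We show that the assertion $c_2=4$ is false, and that the values which occur are exactly $c_2=3n-2$ with $n\ge 2$. We prove the characterization and the corrected classification by a short argument, which treats stable and non stable bundles together and rests on the non vanishing of a Wronskian.
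\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a reduced curve in $\PP^2=\PP^2(\CC)$. The relations among the three partial derivatives of its equation form a rank two vector bundle $\TT_C$, the logarithmic bundle of $C$. The curve is free, in the sense of Saito \cite{S}, when $\TT_C$ is a sum of line bundles. Dimca and Sticlaru \cite{DS} singled out the next simplest case.

\begin{Definition}
Let $a\le b$ be integers. A rank two vector bundle $E$ on $\PP^2$ is \emph{nearly free} with exponents $(a,b)$ if there is an exact sequence
\begin{equation}\label{nf}
0\lra \OO(-b-1)\stackrel{M}{\lra}\OO(-a)\oplus\OO(-b)^2\lra E\lra 0 .
\end{equation}
The curve $C$ is nearly free if $\TT_C$ is.
\end{Definition}

We allow negative exponents, so that the notion is invariant under twisting. A rank two bundle $E$ is \emph{normalized} if $c_1(E)\in\{0,-1\}$, and it is then stable exactly when $H^0(E)=0$ (\cite[Chapter II, Lemma 1.2.5]{OSS}). On a line $L$ we write $E_{|L}\simeq\OO_L(\alpha)\oplus\OO_L(\beta)$ and set $\delta_L=|\alpha-\beta|$. Let $\delta$ be the minimum of the $\delta_L$. The line $L$ is a \emph{jumping line} if $\delta_L>\delta$, and its \emph{order} is $(\delta_L-\delta)/2$. Given a point $P$, we are interested in the following property:
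\begin{equation}\tag{$*$}\label{star}
\text{the jumping lines are the lines through $P$, and all have order $1$.}
\end{equation}

\smallskip

The paper \cite{MV} of Marchesi and Vall\`es contains two theorems (we refer throughout to its arXiv version). According to \cite[Theorem 2.1]{MV}, being nearly free with exponents $(a,b)$ amounts to being an extension of $\II_P(1-b)$ by $\OO(-a)$ for some point $P$, the \emph{jumping point}. According to \cite[Theorem 2.8]{MV}, a normalized bundle $E$ with property \eqref{star} is nearly free if it is not stable; if it is stable, it should have $c_1=-1$, $c_2=4$ and a resolution
\begin{equation}\label{four}
0\lra\OO(-4)\xrightarrow{(f,\,x^2,\,y^2)}\OO(-1)\oplus\OO(-2)^2\lra E\lra 0,
\end{equation}
where $P=(0:0:1)$ and $f$ is a cubic form with $f(P)\ne0$.

\emph{The second theorem is false as stated, so it cannot be proved at full strength.} The cokernel of
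$$
\OO(-5)\xrightarrow{(z^3+x^2y,\ x^3,\ y^3)}\OO(-2)^3
$$
is stable, satisfies \eqref{star} and has $c_2=7$ (see Example \ref{seven}).

\smallskip

In section \ref{sec-point} we prove the first theorem in full, together with the fact that the exponents and the jumping point determine the bundle. In section \ref{sec-pencil} we prove the corrected second theorem. The non stable case and the equality $c_1=-1$ in the stable case hold as stated. A stable bundle has $c_2=3n-2$ with $n\ge2$, and it is given by \eqref{four} precisely when $n=2$. In section \ref{sec-ex} we show that every $n\ge 2$ occurs. We do not list the bundles with $n\ge3$ up to isomorphism.

\smallskip

Let us compare with earlier work. The first theorem was proved again through Bourbaki ideals by Dimca and Sticlaru \cite[Theorem 5.1]{DS2} and by Jardim, Nasrollah Nejad and Simis \cite{JNS}. Our argument for it is the standard lifting of a Koszul resolution, which is also used in \cite{MV} and \cite{JNS}; we only observe that nothing else is needed.

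The real simplification concerns the second theorem. The argument of \cite{MV} separates the non stable case and the two stable cases. In the stable cases it goes through a resolution of $E$, an auxiliary complete intersection and its secant lines, the Thom--Porteous formula and the Grauert--M\"ulich theorem. The same authors later excluded stable bundles with $c_1=0$, for any order of jump, by estimating the multiplicity of the curve of jumping lines with a chain of elementary transformations \cite[Theorem 6.1]{MV2}. We use none of these tools. From \cite{MV} we keep the first step, which writes the pull-back of $E$ to the blow-up of $P$ as an extension of line bundles and produces a section vanishing only at $P$. We then remark that, on a line missing $P$, the extension class is a polynomial in the equation of the line, whose leading term is read on the exceptional curve. One Wronskian then settles all the cases. Reading splitting types from an extension class is in itself a classical device, used for instance by Atiyah and Ward \cite{AW}.

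\section{Nearly free bundles and the jumping point}\label{sec-point}

We denote by $R_m$ the space of forms of degree $m$ in $x,y$, with $R_m=0$ for $m<0$. Whenever a point $P$ is given, we choose coordinates such that $P=(0:0:1)$.

\begin{Proposition}\label{koszul}
Let $n,d\ge1$, let $g,h\in R_n$ be coprime, and let $\Gamma\subset\PP^2$ be the scheme $g=h=0$. A rank two vector bundle $G$ fits in an exact sequence
\begin{equation}\label{serre}
0\lra\OO(-n)\lra G\lra\II_\Gamma(n-d)\lra0
\end{equation}
if and only if, for some form $f(x,y,z)$ of degree $d$, it has a resolution
\begin{equation}\label{res}
0\lra\OO(-n-d)\xrightarrow{(f,\,g,\,h)}\OO(-n)\oplus\OO(-d)^2\lra G\lra0 .
\end{equation}
In this case $f(P)\neq0$.
\end{Proposition}

\begin{proof}
The map $(g,h)\colon\OO(-n-d)\to\OO(-d)^2$ is injective, with cokernel $\II_\Gamma(n-d)$. Hence dividing \eqref{res} by the summand $\OO(-n)$ gives \eqref{serre}.

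Conversely, assume \eqref{serre}. Since $H^1(\OO(d-n))=0$, the surjection $\OO(-d)^2\to\II_\Gamma(n-d)$ lifts to $G$. We get a surjection $\OO(-n)\oplus\OO(-d)^2\to G$, whose kernel projects isomorphically onto the kernel $\OO(-n-d)$ of the first surjection. This is \eqref{res}. Finally $f(P)\ne0$ because the fibre of $G$ at $P$ has dimension two.
\end{proof}

\begin{Theorem}\label{point}
A rank two vector bundle $E$ is nearly free with exponents $(a,b)$, $a\le b$, if and only if there are a point $P$ and an exact sequence
$$
0\lra\OO(-a)\lra E\lra\II_P(1-b)\lra0 .
$$
One can then take $M=(z^{b-a+1},x,y)$, so that $a$, $b$ and $P$ determine $E$.
\end{Theorem}

\begin{proof}
The matrix $M$ in \eqref{nf} vanishes nowhere. Its two entries mapping to $\OO(-b)^2$ are therefore independent linear forms: otherwise they would vanish on a line, on which the remaining entry has a zero. So we may call them $x$ and $y$. The equivalence is now Proposition \ref{koszul} for $G=E(a-1)$, $n=1$ and $d=b-a+1$. An automorphism of the middle term of \eqref{res} reduces $f$ modulo $(x,y)$ and rescales it to $z^d$.
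\end{proof}

\begin{Remark}\label{through}
Let $G$ be given by \eqref{res}. On a line $L\ni P$ the forms $g$ and $h$ become proportional, so a constant change of basis makes one of them zero. Thus $\OO_L(-d)$ is a summand of $G_{|L}$, and since $c_1(G)=-d$ we have $G_{|L}\simeq\OO_L\oplus\OO_L(-d)$. If $n=1$ and $L\not\ni P$, then \eqref{serre} splits on $L$, because $H^1(\OO_L(d-2))=0$. In particular nearly free bundles with $a<b$ satisfy \eqref{star}, as shown in \cite[Proposition 2.4]{MV}.
\end{Remark}

\section{Bundles with a pencil of jumping lines}\label{sec-pencil}

We will use the following elementary fact.
\begin{quote}
(W) \emph{If $V\subset R_m$ is a subspace of dimension at most $d$, there is a non zero $\ell\in R_1$ such that $\ell^d$ divides no non zero element of $V$.}
\end{quote}
Indeed, put $x=1$. The Wronskian of a basis of $V$ is a non zero polynomial in $y$, and it vanishes wherever a non zero element of $V$ vanishes to order at least $\dim V$. So $\ell=y-tx$ works as soon as $t$ is not one of its roots.

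\begin{Theorem}\label{main}
Let $E$ be a normalized rank two vector bundle on $\PP^2$ satisfying \eqref{star}.
\begin{itemize}
\item If $E$ is not stable, it is nearly free with jumping point $P$.
\item If $E$ is stable, then $c_1(E)=-1$ and $c_2(E)=3n-2$ for some integer $n\ge2$. Moreover the following are equivalent: $c_2(E)=4$; $H^0(E(1))\ne0$; in suitable coordinates $E$ has a resolution \eqref{four}.
\end{itemize}
\end{Theorem}

\begin{proof}
Put $d=\delta+2\ge2$ and let $G$ be the twist of $E$ with $c_1(G)=-d$, so that $E=G(\lfloor d/2\rfloor)$. Property \eqref{star} reads
\begin{equation}\label{types}
G_{|L}\simeq
\begin{cases}
\OO_L\oplus\OO_L(-d)&\text{if } P\in L,\\
\OO_L(-1)\oplus\OO_L(1-d)&\text{if } P\notin L.
\end{cases}
\end{equation}

$\bullet$ \emph{The extension on the blow-up.} Let $p\colon X\to\PP^2$ be the blow-up of $P$, and let $q\colon X\to\PP^1$ be the ruling $(x:y)$, whose fibres are the lines through $P$. Write $\OO(i,j)=p^*\OO(i)\otimes q^*\OO(j)$, and let $\sigma\in H^0(\OO(1,-1))$ be the equation of the exceptional curve $D$. Sorting forms by their degree in $z$ gives, for $j\ge0$,
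\begin{equation}\label{push}
q_*\OO(j,0)=\bigoplus_{i=0}^{j}z^{j-i}\sigma^i\,\OO_{\PP^1}(i),
\end{equation}
and $R^1q_*\OO(j,0)=0$.

On each fibre of $q$ the sections of $p^*G$ are the multiples of one nowhere vanishing section. By Grauert's theorem (\cite[III, Corollary 12.9]{H}), $q_*p^*G$ is a line bundle $\OO_{\PP^1}(-n)$, whose fibres are these spaces of sections. Evaluation thus gives an exact sequence
\begin{equation}\label{ext}
0\lra\OO(0,-n)\lra p^*G\lra\OO(-d,n)\lra0 .
\end{equation}
In particular $c_2(G)=nd$.

The lines missing $P$ are the lines $L_\ell=\{z=\ell\}$, with $\ell\in R_1$. We identify them, as well as $D$, with $\PP^1$ by means of $q$. The restrictions of \eqref{ext} to $L_\ell$ and to $D$ are
\begin{gather}
0\lra\OO_{\PP^1}(-n)\lra G_{|L_\ell}\lra\OO_{\PP^1}(n-d)\lra0,\label{onL}\\
0\lra\OO_{\PP^1}(-n)\xrightarrow{(g,\,h)}\OO_{\PP^1}^2\lra\OO_{\PP^1}(n)\lra0,\label{onD}
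\end{gather}
for some coprime $g,h\in R_n$. By \eqref{types} and \eqref{onL} we have $n\ge1$.

\smallskip

$\bullet$ \emph{If $n\ge2$, then $d=3$.} By \eqref{push}, the class of \eqref{ext} in $H^1(\OO(d,-2n))$ can be written $\sum_{i=0}^d z^{d-i}\sigma^i q^*e_i$, with $e_i\in H^1(\OO_{\PP^1}(i-2n))$. So the class of \eqref{onD} is $e_0$, and the class of \eqref{onL} is
$$
e(\ell)=\ell^de_0+\ell^{d-1}e_1+\dots+e_d .
$$
Let $k\in\{0,1\}$. As $k<n$, the sequence \eqref{onL} identifies $H^0(G_{|L_\ell}(k))$ with the kernel of
$$
N_k(\ell)\colon R_{n-d+k}\lra H^1(\OO_{\PP^1}(k-n)),\qquad r\longmapsto r\,e(\ell).
$$
This is a matrix of polynomials of degree at most $d$ in $\ell\in R_1\simeq\CC^2$. Its homogeneous part of degree $d$ is $T_k(\ell)\colon r\mapsto r\ell^de_0$. By \eqref{onD}, the forms in $R_{n+k}$ that kill $e_0$ make up the image of $R_k\oplus R_k$, a space of dimension at most $2k+2$. Hence (W) shows that
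\begin{center}
\emph{if $d\ge 2k+2$, then $T_k(\ell)$ is injective for some $\ell$.}
\end{center}

Suppose that $d\ge4$, and take $k=1$ and such an $\ell$. Since $t^{-d}N_1(t\ell)$ tends to $T_1(\ell)$ as $t\to\infty$, the map $N_1(t\ell)$ is injective for large $t$. So $G(1)$ has no non zero section on $L_{t\ell}$, contrary to \eqref{types}.

Suppose that $d=2$, and take $k=0$. Then $N_0(\ell)$ is a square matrix of size $n-1\ge1$. Its determinant has the non zero leading form $\det T_0(\ell)$, of degree $2n-2>0$, so it vanishes at some $\ell$. Then $G$ has a non zero section on $L_\ell$, again contrary to \eqref{types}. Therefore $d=3$.

\smallskip

$\bullet$ \emph{If $n\le2$, then $G$ has a resolution \eqref{res}.} The inclusion $\OO(n,-n)\subset p^*(G(n))$ sends $\sigma^n$ to the pull-back of a section $s$ of $G(n)$, which vanishes only at $P$. Let $\mm=(x,y)$ be the maximal ideal of $\OO_{\PP^2,P}$. By \eqref{onD}, in a local frame at $P$ the components of $s$ are congruent to $g$ and $h$ modulo $\mm^{n+1}$. Let $I$ be the ideal they generate.

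We have $R_{n+1}=R_1g+R_1h$: this is clear for $n=1$, and for $n=2$ the forms $xg,yg,xh,yh$ are independent because $g$ and $h$ are coprime. So $\mm^{n+1}\subset I+\mm^{n+2}$, and Nakayama's lemma gives $\mm^{n+1}\subset I$. It follows that $I=(g,h)+\mm^{n+1}=(g,h)$. The Koszul complex of $s$ is thus a sequence \eqref{serre}, and Proposition \ref{koszul} applies.

\smallskip

$\bullet$ \emph{Conclusion.} If $n=1$, then \eqref{res} says that $E$ is nearly free with jumping point $P$. It is not stable, since $H^0(G(1))\ne0$ and $d\ge2$.

If $n\ge2$, then $d=3$ and $E=G(1)$, so $c_1(E)=-1$ and $c_2(E)=3n-2$. For $j=1,2$ the line bundle $\OO(j-3,n)$ has negative degree on the fibres of $q$. Hence \eqref{ext} and \eqref{push} give
$$
H^0(G(j))=H^0(\OO(j,-n))=\bigoplus_{i=0}^jR_{i-n}.
$$
Thus $E$ is stable, and $H^0(E(1))\ne0$ exactly when $n=2$. In that case the pencil spanned by the coprime quadrics $g,h$ contains two independent squares, given by the two ramification points of $(g:h)\colon\PP^1\to\PP^1$. Calling them $x^2$ and $y^2$ turns \eqref{res}, twisted by $\OO(1)$, into \eqref{four}. Conversely \eqref{four} implies $H^0(E(1))\neq0$.
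\end{proof}

\section{Stable bundles with a pencil of jumping lines}\label{sec-ex}

We now show that all the Chern classes allowed by Theorem \ref{main} occur. The shape of the resolution, and the test for jumping lines by dualizing it, are those of \cite{MV}. What matters is the choice of the three forms.

\begin{Proposition}\label{family}
Let $n\ge2$, let $f$ be a cubic form with $f(P)\ne0$, and define $E$ by
$$
0\lra\OO(-n-2)\xrightarrow{(f,\,x^n,\,y^n)}\OO(1-n)\oplus\OO(-2)^2\lra E\lra0 .
$$
Then $E$ is a stable bundle with $c_1(E)=-1$ and $c_2(E)=3n-2$. It satisfies \eqref{star} if $n=2$, and it satisfies \eqref{star} for every $n\ge 2$ if $f=z^3+x^2y$.
\end{Proposition}

\begin{proof}
The three forms have no common zero, so $E$ is a bundle. The resolution gives the Chern classes and $H^0(E)=0$. By Remark \ref{through}, applied to $G=E(-1)$, we have $E_{|L}\simeq\OO_L(1)\oplus\OO_L(-2)$ for $L\ni P$. It remains to see that $E_{|L}\simeq\OO_L\oplus\OO_L(-1)$, that is $H^0(E_{|L}(-1))=0$, for each line $L=\{z=ux+vy\}$.

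Since $E(-1)\simeq E^\vee(-2)$, dualizing the resolution gives
$$
0\lra E(-1)\lra\OO(n-3)\oplus\OO^2\xrightarrow{(f,\,x^n,\,y^n)}\OO(n)\lra0 .
$$
A non zero section of $E_{|L}(-1)$ is therefore a non trivial relation
$$
r\,f_{|L}=\alpha x^n+\beta y^n,\qquad r\in R_{n-3},\quad \alpha,\beta\in\CC .
$$
There is none if $n=2$. Assume that there is one for $f=z^3+x^2y$, in which case
\begin{equation}\label{cubic}
f_{|L}=u^3x^3+(3u^2v+1)\,x^2y+3uv^2\,xy^2+v^3y^3 .
\end{equation}
The two middle coefficients cannot both vanish. So $f_{|L}$ is not zero and divides neither $x^n$ nor $y^n$, which forces $\alpha\beta\ne0$. Then $x$ does not divide $f_{|L}$, so $v\neq0$, and the roots $t_1,t_2,t_3$ of $f_{|L}(1,t)$ are three distinct roots of $\alpha+\beta t^n$. They have the same modulus $\rho>0$. By \eqref{cubic},
$$
t_1t_2t_3=-(u/v)^3,\qquad t_1+t_2+t_3=-3u/v .
$$
Hence $|u/v|=\rho$ and $|t_1+t_2+t_3|=3\rho$. This equality in the triangle inequality gives $t_1=t_2=t_3$, a contradiction.
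\end{proof}

\begin{Example}\label{seven}
Take $n=3$ and $f=z^3+x^2y$, so that $c_2(E)=7$. Here the verification is immediate. The line $z=ux+vy$ jumps only if \eqref{cubic} is a linear combination of $x^3$ and $y^3$, that is if
$$
3u^2v+1=uv^2=0,
$$
and this system has no solution.

This example also locates the gap in the proof of \cite[Theorem 2.8]{MV}. There, for $n\ge3$, the jumping lines missing $P$ are the affine points of a determinantal scheme, whose length is $9(n-1)(n-2)/2$ when it is finite. The existence of an affine point is deduced by comparing this length with a bound on the number of points at infinity. But the points at infinity may be non reduced and carry the whole length. In our example the scheme is $\{3u^2v+w^3=uv^2=0\}$, of length $9$. It is supported at the two points $(1:0:0)$ and $(0:1:0)$ of the line $w=0$, where it has lengths $6$ and $3$.
\end{Example}

\end{document}
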